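# Sharp Mean-Field Rates for Nonparametric Maximum Likelihood in Interacting Particle Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the constrained maximum likelihood estimator (MLE) of the drift of $N$ interacting diffusions on the $d$-dimensional torus, observed over a fixed time interval. We prove an oracle inequality with Gaussian tails under one entropy condition, without assuming that the drift is continuous. For $\alpha$-Hölder forces, the MLE was known to attain the minimax rate $N^{-\alpha/(d+2\alpha)}$ when $\alpha>3d/2$. We determine its worst-case behaviour for every $\alpha>0$ and every $d$. It attains the minimax rate if and only if $\alpha>d/2$. For $1<\alpha<d/2$ its exact rate is $N^{-(\alpha-1)/(2d-4)}$. For $\alpha=d/2>1$ it loses a power of $\log N$ that depends on the parity of $d$. For $\alpha\le\min\{1,d/2\}$ it almost surely does not exist.

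## 1 Introduction

Large systems of interacting diffusions describe swarms, opinion formation and the training of wide neural networks. The forces that drive them are usually unknown and must be learned from trajectories. We consider the system

$$
dX_t^i=b^*(\mu_t^N,X_t^i)\,dt+dW_t^i,\qquad \mu_t^N=\frac1N\sum_{j=1}^N\delta_{X_t^j},\qquad 1\le i\le N, \tag{1}
$$

on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. The $W^i$ are independent Brownian motions, and the initial positions are i.i.d. with law $\mu_0$ and independent of the $W^i$. Every drift in this paper has the form $b(\nu,x)=\int\tilde b(x,y)\,d\nu(y)$ with a bounded Borel kernel $\tilde b$. The task is to estimate $b^*$ from the $N$ paths on a fixed interval $[0,T]$.

### 1.1 External force and interaction kernel

The main example is

$$
\tilde b(x,y)=G(x)+F(x-y),\qquad \int_{\mathbb T^d}F=0, \tag{2}
$$

where $G$ is an external force and $F$ is a pairwise interaction. For any bounded Borel kernel, both (1) and its McKean–Vlasov limit

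$$
d\bar X_t=b^*(\mu_t,\bar X_t)\,dt+dW_t,\qquad \mu_t=\mathrm{Law}(\bar X_t), \tag{3}
$$

have unique weak solutions (Lacker, 2018, Section 2). Estimation error is measured along the flow $(\mu_t)$.

### 1.2 Related work

The closest work is Yao, Chen and Yang (2022), who study the same estimator and loss. Their main theorem assumes Lipschitz kernels and five finite entropy integrals. Its failure probability includes a term $\exp\{-c(\log N/\log\log N)^{2/3}\}$. For Hölder balls they obtain the minimax rate when $\alpha>3d/2$.

Della Maestra and Hoffmann (2022) analyse kernel estimators, using a change of measure that goes back to Lacker (2018). Belomestny, Podolskij and Zhou (2024) study risk minimization over sieves for a Lipschitz interaction on the line. More recent papers treat projection estimators under fractional noise (Amorino, Odeh and Shevchenko, 2026) and the parametric MLE for several species (Nash, Pavliotis and Kantas, 2026). For general Brownian semimartingales, van Zanten (2005) bounds the error of the MLE in a random metric by martingale chaining.

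In regression, least squares can be suboptimal when the entropy integral diverges (Birgé and Massart, 1993; Kur, Rakhlin and Guntuboyina, 2020). Exact worst-case rates for convex and Lipschitz regression appear in arXiv:2612.35456. Our lower bounds follow a principle familiar from this literature, and in particular from Chatterjee (2014): compare how much noise can be fitted near different points of the constraint set.

The continuity of Brownian line integrals on Hölder spaces of order greater than one is known from rough path theory (Lyons, 1998). See also Flandoli et al. (2002) on stochastic currents. The spatial scale $N^{-1/(d-2)}$ in our proofs has an analogue in Wasserstein asymptotics for occupation measures (Huesmann, Mattesini and Trevisan, 2022).

### 1.3 Contributions

Theorem 1 keeps only one of the entropy conditions of Yao, Chen and Yang. It removes their Lipschitz assumption and their additive term $\sqrt{\log N/N}$, gives Gaussian tails, and allows misspecification. Its proof combines martingale chaining with the known change of measure, which is applied only to compare norms.

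Theorem 2 is the main contribution. For every Hölder ball, it either gives matching upper and lower bounds on the worst-case risk of the MLE or shows that the MLE does not exist. All boundary values of $\alpha$ are included.

### 1.4 Notation

Write $\|b\|_\infty=\sup|\tilde b|$. For a class $\mathcal H$, let $\mathcal N(s)$ be the size of a smallest $s$-net of $\mathcal H$ in this norm, with centres in $\mathcal H$. The loss and its empirical version are

$$
\|g\|_E^2=\int_0^T\!\!\int|g(\mu_t,x)|^2d\mu_t(x)\,dt,\qquad
\|g\|_N^2=\frac1N\sum_i\int_0^T|g(\mu_t^N,X_t^i)|^2dt .
$$

Both are at most $T\|g\|_\infty^2$. We put $e_k(x)=e^{2\pi ik\cdot x}$, and write $(f)_k$ for Fourier coefficients and $\|f\|_p$ for Lebesgue norms. Measures are identified with their densities.

The positive constants $c,C$ may change from line to line. They depend only on $(d,B,T)$ in Theorem 1, and only on $(d,\alpha,M,T)$ for Hölder classes, unless stated otherwise.

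## 2 Constrained Maximum Likelihood Estimation

Girsanov's theorem gives the log-likelihood

$$
L_T(b)=\sum_i\int_0^T\langle b(\mu_t^N,X_t^i),dX_t^i\rangle-\frac N2\|b\|_N^2 .
$$

With

$$
Z(g)=\frac1N\sum_i\int_0^T\langle g(\mu_t^N,X_t^i),dW_t^i\rangle,\qquad \ell(g)=Z(g)-\tfrac12\|g\|_N^2,
$$

we have $L_T(b)-L_T(b^*)=N\ell(b-b^*)$.

Suppose that $\mathcal H$ is compact for $\|\cdot\|_\infty$ and that $L_T$ has a version that is continuous on $\mathcal H$. This version is almost surely unique. It does not depend on $b^*$, since the laws of (1) for different drifts are equivalent. The constrained MLE $\hat b_N$ is any measurable maximizer of this version over $\mathcal H$.

## 3 Convergence Rate of the Constrained MLE

**Assumption 1.** The class $\mathcal H$ is compact for $\|\cdot\|_\infty$, and $\|b\|_\infty\le B$ for all $b\in\mathcal H\cup\{b^*\}$.

**Theorem 1 (Oracle inequality).** *Let Assumption 1 hold, and let $r>0$ satisfy*

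$$
\int_0^r\sqrt{\log\mathcal N(s)}\,ds\le\sqrt N\,r^2. \tag{4}
$$

*Then $L_T$ has a continuous version on $\mathcal H$. For every $\mu_0$ and every $x\ge1$, with probability at least $1-Ce^{-x}$,*

$$
\|\hat b_N-b^*\|_E\le C\Big(\inf_{b\in\mathcal H}\|b-b^*\|_E+r+\sqrt{x/N}\Big).
$$

We make three remarks.

1. Up to constants, (4) is the condition on $J_5$ in Theorem 1 of Yao, Chen and Yang. Their integrals $J_1,\dots,J_4$ and their second critical radius are not needed.
2. Compactness is no restriction. A class satisfying (4) has compact closure, and a maximizer over the class also maximizes over the closure.
3. The kernels need not have the form (2), and $\mathcal H$ need not be convex or star-shaped.

### 3.1 Application to Hölder classes

Let $m=\lceil\alpha\rceil-1$ and $\beta=\alpha-m\in(0,1]$. For a periodic scalar function $f$, set

$$
\|f\|_{C^\alpha}=|f|_m+[f]_\alpha,\qquad |f|_m=\max_{|\gamma|\le m}\|\partial^\gamma f\|_\infty,\qquad [f]_\alpha=\max_{|\gamma|=m}\sup_{x\ne y}\frac{|\partial^\gamma f(x)-\partial^\gamma f(y)|}{|x-y|^\beta}.
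$$

This is the norm used by Yao, Chen and Yang, with the convention of van der Vaart and Wellner (1996) at integer $\alpha$. For vector fields we take the maximum over coordinates.

Fix $M>0$, and let $\mathcal H_\alpha$ consist of the drifts (2) with $\|G\|_{C^\alpha},\|F\|_{C^\alpha}\le M$. For the MLE over $\mathcal H_\alpha$, put

$$
\mathcal R_N=\sup_{\mu_0}\sup_{b^*\in\mathcal H_\alpha}\mathbb E\|\hat b_N-b^*\|_E^2,\qquad r_N=N^{-\frac{\alpha}{d+2\alpha}} .
$$

For $1<\alpha\le d/2$, which forces $d\ge3$, define

$$
w_N=\begin{cases}
N^{-\frac{\alpha-1}{d-2}}, & \alpha<d/2,\\
N^{-1/2}\log N, & \alpha=d/2,\ d\text{ odd},\\
N^{-1/2}\sqrt{\log N}, & \alpha=d/2,\ d\text{ even}.
\end{cases}
$$

In each case $r_N^2=o(w_N)$, because $\frac{2\alpha}{d+2\alpha}-\frac{\alpha-1}{d-2}=\frac{(\alpha+1)(d-2\alpha)}{(d+2\alpha)(d-2)}$.

**Theorem 2 (The MLE over Hölder balls).** *Let $d\ge1$ and $\alpha>0$.*

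*(i) If $\alpha>d/2$, the MLE exists and $\mathcal R_N\asymp r_N^2$ as $N\to\infty$. For all $\mu_0$ and $b^*\in\mathcal H_\alpha$, we have $\|\hat b_N-b^*\|_E\le Cr_N$ with probability at least $1-C\exp\{-N^{d/(d+2\alpha)}\}$.*

*(ii) If $1<\alpha\le d/2$, the MLE exists and $\mathcal R_N\asymp w_N$ as $N\to\infty$.*

*(iii) If $\alpha\le\min\{1,d/2\}$, then for all $N$, $\mu_0$ and $b^*$, every version of $L_T$ is almost surely unbounded above on $\mathcal H_\alpha$.*

The rate in (ii) can be read as follows. At spatial scale $h$, a Hölder function can fit noise of size $h^\alpha\min\{h^{-d/2}N^{-1/2},h^{-1}\}$. The two expressions meet at $h=N^{-1/(d-2)}$, and this scale dominates when $1<\alpha<d/2$.

The lower bound in (ii) uses a fixed smooth $\mu_0$ and a drift that depends on $N$. It concerns the ball of the norm above, and we do not claim it for every equivalent norm.

The next result shows that a discretized MLE avoids both failures in Theorem 2.

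**Proposition 3 (Minimax rate).** *For every $\alpha>0$, the minimax risk over $\mathcal H_\alpha$, among estimators with values in $\mathcal H_\alpha$, has order $r_N^2$. It is attained by the MLE over a smallest $r_N$-net of $\mathcal H_\alpha$.*

Thus the MLE over $\mathcal H_\alpha$ is rate-optimal exactly when $\alpha>d/2$. Both results are proved in Appendix C.

## 4 Proof of Theorem 1

Put $\eta=r+\sqrt{x/N}$. Let $\pi_jb$ be a point nearest to $b$ in a smallest $2^{-j}r$-net of $\mathcal H$. Condition (4) implies $\log\mathcal N(r)\le Nr^2$.

**Step 1: comparison of norms.** Decoupling enters only through the following lemma, which is proved in Appendix A.

**Lemma 4.** *If $\|g\|_\infty\le2B$ and $y\ge1$, then $\mathbb P\big(\big|\|g\|_N-\|g\|_E\big|>C\sqrt{y/N}\big)\le Ce^{-y}$.*

Apply it to each $\pi_0b-b^*$ with $y=Nr^2+x$. Replacing $\pi_0b$ by $b$ changes either norm by at most $\sqrt T r$. Hence, with probability at least $1-Ce^{-x}$,

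$$
\sup_{b\in\mathcal H}\big|\|b-b^*\|_N-\|b-b^*\|_E\big|\le C\eta. \tag{5}
$$

This step needs only $\log\mathcal N(r)\le Nr^2$.

**Step 2: chaining.** For fixed $g$ and $\lambda,y>0$, the exponential martingale gives

$$
\mathbb P\Big(|Z(g)|>\frac\lambda2\|g\|_N^2+\frac{y}{\lambda N}\Big)\le2e^{-y}. \tag{6}
$$

In particular, $\mathbb P(|Z(g)|>\|g\|_\infty\sqrt{2Ty/N})\le2e^{-y}$. So $Z$ has sub-Gaussian increments under the law of the interacting system itself, and Dudley's theorem provides a continuous version.

For $j\ge1$ there are at most $\mathcal N(2^{-j}r)^2$ differences $\pi_jb-\pi_{j-1}b$, each of norm at most $3\cdot2^{-j}r$. Apply the last bound to each with $y=2\log\mathcal N(2^{-j}r)+j+x$, and sum over $j$. With probability at least $1-Ce^{-x}$,

$$
\sup_{b\in\mathcal H}|Z(b-\pi_0b)|\le\frac C{\sqrt N}\Big(\int_0^r\sqrt{\log\mathcal N(s)}\,ds+r\sqrt x\Big)\le C\eta^2 .
$$

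**Step 3: basic inequality.** Apply (6) to each $\pi_0b-b^*$ with $\lambda=1/4$ and $y=Nr^2+x$. Together with Step 2, this gives, with probability at least $1-Ce^{-x}$,

$$
|Z(b-b^*)|\le\tfrac14\|b-b^*\|_N^2+C\eta^2\qquad\text{for all }b\in\mathcal H .
$$

For every $b\in\mathcal H$, the inequality $\ell(\hat b_N-b^*)\ge\ell(b-b^*)$ then yields $\|\hat b_N-b^*\|_N^2\le3\|b-b^*\|_N^2+C\eta^2$. Applying (5) to both sides proves the theorem. ∎

## Appendix A. Proof of the Decoupling Lemma

Let $\bar{\mathbb P}$ be the law of $N$ independent solutions of (3). Put $\delta_t^i(g)=g(\mu_t^N,X_t^i)-g(\mu_t,X_t^i)$. This is an average of $N$ terms bounded by $4B$. Under $\bar{\mathbb P}$ and given $X_t^i$, all but one of these terms are independent and centred. Hoeffding's inequality therefore gives $\bar{\mathbb E}\exp(c_0N|\delta_t^i(g)|^2)\le2$ for some $c_0=c_0(d,B)>0$. By Jensen's inequality, for $s<s'$,

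$$
\bar{\mathbb E}\exp\Big(\frac{c_0}{s'-s}\sum_i\int_s^{s'}|\delta_t^i(g)|^2dt\Big)\le2. \tag{7}
$$

Define $\|g\|_X$ as $\|g\|_N$, with $\mu_t$ in place of $\mu_t^N$. By (7), we have $|\|g\|_N-\|g\|_X|\le C\sqrt{y/N}$ outside a set of $\bar{\mathbb P}$-probability $2e^{-y}$.

Under $\bar{\mathbb P}$, the quantity $\|g\|_X^2$ is an average of i.i.d. variables in $[0,4B^2T]$ with mean $\|g\|_E^2$. Bernstein's inequality gives

$$
\big|\|g\|_X^2-\|g\|_E^2\big|\le C\|g\|_E\sqrt{y/N}+Cy/N
$$

outside a set of probability $2e^{-y}$. This implies $|\|g\|_X-\|g\|_E|\le C\sqrt{y/N}$, so Lemma 4 holds under $\bar{\mathbb P}$.

To transfer it to $\mathbb P$, we repeat the argument of Lacker (2018) and Della Maestra and Hoffmann (2022), which needs only (7). The density process of $\mathbb P$ with respect to $\bar{\mathbb P}$ is $\exp(H-\langle H\rangle/2)$, where $H$ is a continuous martingale with $d\langle H\rangle_t=\sum_i|\delta_t^i(b^*)|^2dt$.

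Let $n=\lceil6T/c_0\rceil$ and $t_j=jT/n$. Let $\rho_j$ be the ratio of the densities at $t_j$ and $t_{j-1}$, and write $\Delta$ for increments over $[t_{j-1},t_j]$. Since $\rho_j^2=(e^{4\Delta H-8\Delta\langle H\rangle})^{1/2}e^{3\Delta\langle H\rangle}$, Cauchy–Schwarz and (7) give $\bar{\mathbb E}\rho_j^2\le\sqrt2$.

For an event $A$, set $a_j=\bar{\mathbb E}[\mathbb P(A\mid\mathcal F_{t_j})]$, where $(\mathcal F_t)$ is the filtration of the paths. Then

$$
a_{j-1}=\bar{\mathbb E}[\rho_j\,\mathbb P(A\mid\mathcal F_{t_j})]\le2^{1/4}a_j^{1/2}.
$$

Hence $\mathbb P(A)=a_0\le\sqrt2\,\bar{\mathbb P}(A)^{2^{-n}}$. Replacing $y$ by $2^ny$ completes the proof. ∎

## Appendix B. Technical Lemmas

Fix a coordinate of $\mathbb R^d$, and regard scalar kernels as vector kernels supported on that coordinate. For a function $f$ on $\mathbb T^d$, write $f$ for the kernel $f(x)$ and $f^\sharp$ for the kernel $f(x-y)$. Let $\mathcal B=\{f:\|f\|_{C^\alpha}\le2M\}$.

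Choose a radial Schwartz function $\varphi$ whose Fourier transform $\hat\varphi$ takes values in $[0,1]$, equals $1$ on the unit ball, and vanishes outside the ball of radius $2$. Let $S_j$ have Fourier multiplier $\hat\varphi(2^{-j}k)$, and put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. Let $\mathcal T_j$ be the space of real trigonometric polynomials with frequencies $|k|\le2^{j+1}$. We use the following standard facts.

- The $S_j$ are uniformly bounded on $L^\infty$, on $C^\alpha$, and from finite measures to $L^1$.
- We have $\|\Delta_jf\|_\infty+\|f-S_jf\|_\infty\le C2^{-j\alpha}\|f\|_{C^\alpha}$.
- If $\alpha\notin\mathbb N$, $f_j\in\mathcal T_j$ and $\|f_j\|_\infty\le1$, then $\|\sum_j2^{-j\alpha}f_j\|_{C^\alpha}\le C$.

For a linear functional $\Lambda$, set $\Xi_j(\Lambda)=\sup\{|\Lambda(f)|:f\in\mathcal T_j,\ \|f\|_\infty\le1\}$.

**Lemma 5 (One frequency band).** *Both $\Lambda(f)=Z(f)$ and $\Lambda(f)=Z(f^\sharp)$ satisfy, with $n=N$,*

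$$
\mathbb E\,\Xi_j(\Lambda)\le C2^j\quad(j\ge0),\qquad \mathbb E|\Lambda(e_k)|^2\le C/n\quad(k\in\mathbb Z^d). \tag{8}
$$

*Proof.* The second bound follows from Itô's isometry. For the first, note that $\Lambda(f)$ is an average of integrals $\int_0^Tf(Y_t)\,dW_t$. Here $W$ is a scalar Brownian motion, and $Y$ is the lift to $\mathbb R^d$ of $X^i$ or $X^i-X^{i'}$.

Let $h=2^{-j-1}$, and split $[0,T]$ into at most $Ch^{-2}$ intervals $[s,s']$ of length at most $h^2$. For $f\in\mathcal T_j$,

$$
f(Y_t)=\int_{\mathbb R^d}f(Y_s+hz)\,\varphi\Big(\frac{Y_t-Y_s}h-z\Big)dz .
$$

Apply the stochastic Fubini theorem to a basis of $\mathcal T_j$. Simultaneously for all $f\in\mathcal T_j$, we obtain

$$
\Big|\int_s^{s'}f(Y_t)\,dW_t\Big|\le\|f\|_\infty\int_{\mathbb R^d}\Big|\int_s^{s'}\varphi\Big(\frac{Y_t-Y_s}h-z\Big)dW_t\Big|\,dz .
$$

Each moment of $(Y_t-Y_s)/h$ is bounded, and $|\varphi(y-z)|\le C(1+|y|)^{d+1}(1+|z|)^{-d-1}$. By Itô's isometry, the integral over $z$ has mean at most $Ch$. Summing over the intervals gives $C/h$. ∎

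**Lemma 6 (Upper bound on the noise).** *Let $\alpha>1$, and let a random linear functional $\Lambda$ on trigonometric polynomials satisfy (8) with $n\ge3$.*

*(a) Almost surely, the series $\Lambda(f):=\sum_j\Lambda(\Delta_jf)$ converges uniformly on $\mathcal B$.*

*(b) Suppose that $\lambda_k>0$ and $\sum_k\lambda_k|(f)_k|^2\le C$ for all $f$ in a set $\mathcal U\subset\mathcal B$. Then, for every $j$,*

$$
\mathbb E\sup_{\mathcal U}|\Lambda|\le C\Big(\frac1n\sum_{|k|\le2^{j+1}}\lambda_k^{-1}\Big)^{1/2}+C2^{-j(\alpha-1)} .
$$

*(c) If $\alpha\le d/2$, then $\mathbb E\sup_{\mathcal B}|\Lambda|\le Cw_n$.*

*Proof.* On $\mathcal B$ we have $|\Lambda(\Delta_jf)|\le C2^{-j\alpha}\Xi_j$, and the right side has mean at most $C2^{-j(\alpha-1)}$. This proves (a) and bounds $\Lambda(f-S_jf)$. Applying Cauchy–Schwarz to the Fourier expansion of $\Lambda(S_jf)$ then gives (b).

Cauchy–Schwarz also gives $\mathbb E\,\Xi_j\le C2^{jd/2}n^{-1/2}$. Therefore

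$$
\mathbb E\sup_{\mathcal B}|\Lambda|\le C\sum_j2^{-j\alpha}\min\{2^{jd/2}n^{-1/2},2^j\}.
$$

Splitting the sum at $2^j\asymp n^{1/(d-2)}$ proves (c), except when $\alpha=d/2$ is an integer. In that case $\mathcal B$ is bounded in the Sobolev space $H^{d/2}$. We then use (b) with $\lambda_k=(1+|k|)^d$ and the same $j$. ∎

For fixed $f\in\mathcal B$, the functions $S_jf$ converge uniformly to $f$. So the series in (a) give versions of $Z(f)$ and $Z(f^\sharp)$. These versions are linear, and they are continuous on $\mathcal B$ for the supremum norm.

We next recall two facts about a Brownian motion $Y$ on $\mathbb T^d$ with a bounded drift $G(Y_t)$. Its transition density is at most $Ct^{-d/2}$ for $t\le T$ (Aronson, 1968). For $v\ge0$, the Markov property gives

$$
\mathbb E\Big(\int_0^Tv(Y_t)dt\Big)^2\le2\,\mathbb E\int_0^Tv(Y_t)dt\cdot\sup_x\mathbb E_x\int_0^Tv(Y_t)dt. \tag{9}
$$

Set $I=\lceil\log_2N/(d+2\alpha)\rceil$ and, for $d\ge3$, $J=\lfloor\log_2N/(d-2)\rfloor$. Then $2^{-I\alpha}\asymp r_N$, and $J-I\asymp\log N$ for large $N$.

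**Lemma 7 (Lower bound on the noise).** *Let $1<\alpha\le d/2$, and let $b^*\in\mathcal H_\alpha$ have $F^*=0$. Suppose that $1/2\le\mu_t\le2$ for all $t$. There is a constant $c_1>0$ such that, for large $N$, with probability at least $c_1$ some $f$ satisfies*

$$
\|f\|_{C^\alpha}\le M/2,\qquad \|f\|_\infty\le Cr_N,\qquad Z(f)\ge c_1w_N .
$$

*Proof.* The particles are i.i.d. For $\psi\in\mathcal T_J$ we have $\|\psi\|_\infty^2\le C2^{Jd}\|\psi\|_2^2$, and hence

$$
\sup_x\mathbb E_x\int_0^T\psi^2(X_t^1)dt\le C\|\psi\|_2^2\int_0^T\min\{2^{Jd},t^{-d/2}\}dt\le CN\|\psi\|_2^2 .
$$

Thus $Z(\psi)$ is an average of $N$ centred i.i.d. variables with variance of order $\|\psi\|_2^2$. By (9) and the Burkholder–Davis–Gundy (BDG) inequality, their fourth moment is at most $CN\|\psi\|_2^4$. It follows that $\mathbb EZ(\psi)^2\asymp\|\psi\|_2^2/N$ and $\mathbb EZ(\psi)^4\le C\|\psi\|_2^4/N^2$. The Paley–Zygmund inequality gives

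$$
\mathbb P\big(|Z(\psi)|\ge c\|\psi\|_2/\sqrt N\big)\ge c\qquad(\psi\in\mathcal T_J). \tag{10}
$$

*Non-integer $\alpha$.* Let $\psi_j$ be the convolution kernel of $\Delta_j$, so that $\|\psi_j\|_2\asymp2^{jd/2}$. Put $Y_j(x)=Z(\psi_j(\cdot-x))$ and

$$
f=c\sum_{I<j\le J}2^{-j\alpha}\Delta_j(\operatorname{sgn}Y_j).
$$

For small $c$, this function obeys the two norm bounds, and $Z(f)=c\sum_{I<j\le J}2^{-j\alpha}\|Y_j\|_1$. By (10) and Minkowski's inequality, both the mean and the $L^2(\mathbb P)$ norm of $Z(f)$ have order

$$
N^{-1/2}\sum_{I<j\le J}2^{j(d/2-\alpha)}\asymp w_N .
$$

The Paley–Zygmund inequality completes this case.

*Integer $\alpha$.* Let $\Lambda(f)=Z(S_Jf-S_If)$, which vanishes on constants. Let $V$ be its supremum over smooth $f$ with $\max_{|\gamma|=\alpha}\|\partial^\gamma f\|_\infty\le1$. For such $f$, a small constant multiple of $S_Jf-S_If$ obeys the two norm bounds. It therefore suffices to show that $\mathbb P(V\ge cw_N)\ge c$.

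By the Hahn–Banach theorem, $\Lambda(f)=\sum_{|\gamma|=\alpha}\int\partial^\gamma f\,d\pi_\gamma$ for signed measures with $\sum_\gamma\|\pi_\gamma\|_{TV}\le V$. Set

$$
\psi=\sum_{k\ne0}\hat\varphi(2^{-J-1}k)|k|^{-\alpha}e_k,\qquad Y(x)=\Lambda(\psi(\cdot-x)).
$$

Then $Y=\sum_\gamma R_\gamma S_{J+1}\pi_\gamma$, where $R_\gamma$ has multiplier $(-2\pi ik)^\gamma|k|^{-\alpha}$ for $k\ne0$ and annihilates constants. Periodic multipliers that are smooth away from zero and homogeneous of degree zero are of weak type $(1,1)$, by Calderón–Zygmund theory. Hence

$$
\lambda\,\mathrm{Leb}\{|Y|\ge\lambda\}\le CV\qquad\text{for all }\lambda>0 .
$$

On the other hand,

$$
\|S_J\psi-S_I\psi\|_2^2\ge\sum_{2^{I+1}\le|k|\le2^J}|k|^{-2\alpha}\ge cNw_N^2 .
$$

By (10), the measure of $\{|Y|\ge cw_N\}$ has mean at least $c$. Since it is at most one, it exceeds $c/2$ with probability at least $c/2$. On that event, $V$ is at least a constant multiple of $w_N$. ∎

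## Appendix C. Proofs of the Applications

For $\mathcal H_\alpha$ we have $\log\mathcal N(s)\le Cs^{-d/\alpha}$ (van der Vaart and Wellner, 1996, Theorem 2.7.1). So (5) holds with $r=Cr_N$ for every $\alpha>0$.

If $F^*=0$ and $\varrho$ is an invariant density of the one-particle diffusion, then positivity of its semigroup gives

$$
\|\mu_t/\varrho-1\|_\infty\le\|\mu_0/\varrho-1\|_\infty. \tag{11}
$$

Let $\mathcal Q_j$ be the partition of $\mathbb T^d$ into half-open dyadic cubes of side $2^{-j}$. For a smooth $\zeta$ with compact support in $(0,1)^d$ and a cube $Q\in\mathcal Q_j$ with lower corner $x_Q$, write $\zeta_Q(x)=\zeta(2^j(x-x_Q))$.

### C.1 Proof of Proposition 3 and Theorem 2(i)

A smallest $r_N$-net has logarithmic size at most $CNr_N^2$, so it satisfies (4) with $r=Cr_N$. If $\alpha>d/2$, the class $\mathcal H_\alpha$ itself satisfies (4) with $r=Cr_N$. Theorem 1 gives all the upper bounds, by integrating the tail or by taking $x=Nr_N^2$.

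For the lower bound, take $\mu_0=1$, $F^*=0$ and $G^*=\nabla V_\omega$, where

$$
V_\omega=c2^{-I(\alpha+1)}\sum_{Q\in\mathcal Q_I}\omega_Q\zeta_Q,\qquad \omega_Q\in\{0,1\},
$$

and $\zeta\ne0$ is scalar. These drifts lie in $\mathcal H_\alpha$ for small $c$. The invariant density is proportional to $e^{2V_\omega}$, so (11) gives $\|\mu_t-1\|_\infty=o(r_N)$. Any estimator $\hat b\in\mathcal H_\alpha$, with components $(\hat G,\hat F)$, therefore satisfies

$$
\|\hat b-b^*\|_E\ge c\|\hat G-\nabla V_\omega\|_2-o(r_N).
$$

Changing one $\omega_Q$ changes $G^*$ only on $Q$, by squared $L^2$ distance of order $2^{-I(d+2\alpha)}\asymp1/N$. By Girsanov's theorem, the corresponding Kullback–Leibler divergence is bounded. Assouad's lemma (Tsybakov, 2009, Section 2.7) gives $\max_\omega\mathbb E\|\hat G-\nabla V_\omega\|_2^2\ge c2^{Id}/N\ge cr_N^2$. ∎

### C.2 Proof of Theorem 2(ii)

**Step 1: existence and upper bound.** Apply Lemmas 5 and 6 to each coordinate of $G$ and $F$. They give a continuous version of the likelihood, and $\mathbb E\sup_{b\in\mathcal H_\alpha}|Z(b-b^*)|\le Cw_N$. Since $\ell(\hat b_N-b^*)\ge0$, we obtain $\mathbb E\|\hat b_N-b^*\|_N^2\le Cw_N$. Now (5) gives $\mathcal R_N\le C(w_N+r_N^2)\le Cw_N$.

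**Step 2: setting for the lower bound.** Let $\theta,\kappa\in(0,1)$ be small constants to be chosen, and put $\varepsilon^2=\theta w_N$. The constants $C$ below do not depend on $\theta$ or $\kappa$.

We will choose a fixed initial density $p$, and a drift with $F^*=0$, such that $1/2\le\mu_t\le2$ and $\|\mu_t-p\|_\infty\le C\varepsilon$. It suffices to show that, with probability bounded below, the inequality

$$
\|\hat b_N-b^*\|_E\le\kappa\varepsilon \tag{12}
$$

leads to a contradiction.

The likelihood is a sum over the $d$ coordinates of the drift, and the constraints on different coordinates are separate. Thus the second coordinates $(\hat G_2,\hat F_2)$ of the MLE maximize $\ell(G-G_2^*+F^\sharp)$ over admissible scalar pairs $(G,F)$. All scalar kernels below are placed in the second coordinate.

Define $RF=F^\sharp-F*p$, so that $(RF)(\nu,\cdot)=F*(\nu-p)$. The error in the second coordinate is

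$$
\hat g=u+R\hat F_2,\qquad\text{where}\quad u=\hat G_2-G_2^*+\hat F_2*p .
$$

For $F\in\mathcal B$ we have $\|RF\|_E\le C\varepsilon$. Since the particles are independent,

$$
\mathbb E|Z(Re_k)|^2=\frac1N\int_0^T\mathbb E|(\mu_t^N-p)_k|^2dt\le\frac CN\Big(\frac1N+\varepsilon^2\Big)\le\frac{Cw_N}N .
$$

Together with Lemma 5, this shows that $F\mapsto Z(RF)$ satisfies (8) with $n=N/w_N$. As $w_n=o(w_N)$, Lemma 6(c) gives $\mathbb E\sup_{\mathcal B}|Z(RF)|=o(w_N)$.

Consequently there is an event $\mathcal E$, of probability at least $c_1-o(1)$, on which the following hold:

- a function $f$ as in Lemma 7 exists;
- $\sup_{F\in\mathcal B}|Z(RF)|=o(w_N)$;
- (5) holds with right side $Cr_N$.

On $\mathcal E$,

$$
\ell(\hat g)\le Z(u)+o(w_N). \tag{13}
$$

**Step 3: non-integer $\alpha$.** Near stationarity, an interaction can imitate part of the external force at little cost. Making this exchange frees some of the Hölder norm of $G$, which can then be used to fit more noise.

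Let $\chi=\cos2\pi x_1$, $p=1+a\chi$, $\varrho=1+(a+\varepsilon)\chi$ and $F^\circ=\delta\chi$. Take

$$
G_1^*=\frac{\partial_1\varrho}{2\varrho},\qquad G_2^*=F^\circ*p=\frac{a\delta}2\chi,\qquad G_l^*=0\quad(l\ge3).
$$

Fix $a,\delta\in(0,1/4]$ so small that, whenever $\varepsilon\le a$, we have $\|G_1^*\|_{C^\alpha}\le\min\{M,1\}$ and $\|F^\circ\|_{C^\alpha}\le M$. Then $\|G_2^*\|_{C^\alpha}\le M/2$. The density $\varrho$ is invariant, so (11) gives $\|\mu_t-\varrho\|_\infty\le C\varepsilon$. The requirements of Step 2 therefore hold for large $N$.

Let $z(t)=\int\chi\,d\mu_t$ and $\mathcal A=\frac12\Delta+G^*\cdot\nabla$. By invariance of $\varrho$,

$$
z'(0)=-\varepsilon\int\chi\,\mathcal A\chi\ge(\pi^2-\pi)\varepsilon,\qquad |z''(t)|=\Big|\int(\mathcal A^2\chi)(\mu_t-\varrho)\Big|\le C\varepsilon .
$$

So $z'\ge\varepsilon$ on an interval of fixed length, and $\inf_{y\in\mathbb R}\int_0^T(z(t)-y)^2dt\ge c\varepsilon^2$.

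Assume (12), and let $k_0=(1,0,\dots,0)$. The $k_0$-th Fourier coefficient of $\hat g(\mu_t,\cdot)$ is a constant plus $(\hat F_2)_{k_0}(\mu_t)_{k_0}$. The real part of $(\mu_t)_{k_0}$ is $z(t)$. Hence

$$
\kappa^2\varepsilon^2\ge\|\hat g\|_E^2\ge c\varepsilon^2|(\hat F_2)_{k_0}|^2 .
$$

Since $\int\hat F_2=0$, the function $\hat F_2*p$ has only the frequencies $\pm k_0$. It follows that $\|\hat F_2*p\|_\infty\le C\kappa$.

Next, $\|u\|_E\le\|\hat g\|_E+\|R\hat F_2\|_E\le C\varepsilon$, so $\|u\|_2\le C\varepsilon$. Also $\|u\|_{C^\alpha}\le3M$. A Hölder ball is compact for $|\cdot|_m$, so $|u|_m=o(1)$, uniformly over all such $u$. For small $\kappa$ and large $N$,

$$
\|\hat G_2\|_\infty\ge a\delta/2-C\kappa-o(1)\ge a\delta/4,\qquad\text{and hence}\quad[\hat G_2]_\alpha\le M-a\delta/4 .
$$

The difference $u-\hat G_2$ has only the frequencies $\pm k_0$, with bounded coefficients. Treating $|x-y|\le h$ and $|x-y|>h$ separately gives

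$$
[u]_\alpha\le\max\big\{[\hat G_2]_\alpha+Ch^{1-\beta},\ 2|u|_mh^{-\beta}\big\}.
$$

Here $\beta<1$. Fixing $h$ small, we conclude that $\|u\|_{C^\alpha}\le M-a\delta/8$ for large $N$. So the pair $((1+\tau)u,F^\circ)$ is admissible for some fixed $\tau\in(0,1]$ that does not depend on $\theta$.

Now work on $\mathcal E$. Comparison with the admissible pair $(G_2^*+f,0)$ gives $\ell(\hat g)\ge c_1w_N-Cr_N^2$. By (13), $Z(u)\ge(c_1-o(1))w_N$.

The pair $((1+\tau)u,F^\circ)$ has error $g'=(1+\tau)u+RF^\circ$. By (5), $\|g'\|_N\le\|g'\|_E+Cr_N\le C(\varepsilon+r_N)$. Using (13) again,

$$
\ell(g')-\ell(\hat g)\ge\tau Z(u)-C\varepsilon^2-o(w_N)\ge(\tau c_1-C\theta-o(1))\,w_N .
$$

For small $\theta$ and large $N$ this is positive, which contradicts maximality.

**Step 4: integer $\alpha$.** Here we choose a force whose derivative of order $\alpha$ nearly saturates the constraint almost everywhere. Admissible functions close to it can then fit little noise.

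Let $p=1$, $q=\lfloor\varepsilon^{-1/\alpha}\rfloor$, $\chi=\cos2\pi qx_1$ and $\sigma=\operatorname{sgn}\chi$. Let $G_2^*$ be the mean-zero periodic function of $x_1$ with $\partial_1^\alpha G_2^*=M'\sigma$, where $M'>0$ is chosen so that $\|G_2^*\|_{C^\alpha}=M$. Then $0\le M-M'\le C/q$ and $\|G_2^*\|_\infty\le C\varepsilon$. Set the other coordinates of $G^*$ to zero. This drift is divergence free, so $\mu_t=1$ and $u=\hat G_2-G_2^*$.

Assume (12), so that $\|u\|_2\le C\kappa\varepsilon$. Since $|\partial_1^\alpha\hat G_2|\le M$ almost everywhere, the function $M\sigma-\partial_1^\alpha\hat G_2=(M-M')\sigma-\partial_1^\alpha u$ has the sign of $\chi$. Integration by parts gives, for large $N$,

$$
\int|\partial_1^\alpha u|\,|\chi|\le2(M-M')+\Big|\int\chi\,\partial_1^\alpha u\Big|\le C/q+(2\pi q)^\alpha\|u\|_2\le C\kappa .
$$

The set $\{|\chi|<\sqrt\kappa\}$ has measure at most $\sqrt\kappa$, and $|\partial_1^\alpha u|\le2M$. Therefore $u$ belongs to

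$$
\mathcal U=\{v\in\mathcal B:\|\partial_1^\alpha v\|_2^2\le C\sqrt\kappa\}.
$$

Lemma 6(b) applies to $\mathcal U$ with $\lambda_k=(1+|k|)^{2\alpha}+\kappa^{-1/2}|k_1|^{2\alpha}$. Put $\xi=\kappa^{1/(4\alpha+2)}$. The shell $2^j\le1+|k|<2^{j+1}$ contains at most $C2^{jd}(\xi+2^{-j})$ lattice points with $|k_1|\le\xi2^j$. Its other points satisfy $\lambda_k^{-1}\le\xi2^{-2j\alpha}$. The shell thus contributes at most $C2^{j(d-2\alpha)}(\xi+2^{-j})$ to $\sum\lambda_k^{-1}$. Using Lemma 6(b) at level $J+s$, with $s$ a fixed positive integer, we obtain

$$
\limsup_{N\to\infty}\ w_N^{-1}\,\mathbb E\sup_{\mathcal U}|Z|\le C2^{sd/2}\sqrt\xi+C2^{-s(\alpha-1)} .
$$

Choose $s$ large and then $\kappa$ small. By Markov's inequality, $\sup_{\mathcal U}|Z|\le c_1w_N/4$ outside an event of probability $c_1/4$. Also $\mathbb EZ(G_2^*)^2\le C\varepsilon^2/N=o(w_N^2)$.

Hence there is a subevent of $\mathcal E$, of probability at least $c_1/2$, on which (12) and (13) give $\ell(\hat g)\le(c_1/4+o(1))w_N$, while the admissible pair $(f,0)$ satisfies

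$$
\ell(f-G_2^*)\ge(c_1-C\theta-o(1))\,w_N .
$$

For small $\theta$ this again contradicts maximality. In both cases, $\mathcal R_N\ge\frac12c_1\kappa^2\theta\,w_N$ for large $N$. ∎

### C.3 Proof of Theorem 2(iii)

In this proof $N$ is fixed, and constants may depend on it.

**Step 1: reductions.** By equivalence of laws we may take $b^*=0$, and we may condition on the initial positions. Put

$$
D(f)=\sum_i\int_0^T\langle f(X_t^i),dX_t^i\rangle .
$$

By Lemmas 5 and 6(a), $D$ is almost surely a bounded linear functional on $C^2$. The quadratic part of the likelihood is bounded on $\mathcal H_\alpha$. Taking $F=0$, it therefore suffices to prove that

$$
\sup\{D(f):f\text{ smooth},\ \|f\|_{C^\alpha}\le1\}=\infty\quad\text{almost surely}. \tag{14}
$$

This supremum can be taken over a fixed countable $C^2$-dense subset, so the conclusion applies to every version of $L_T$.

Hölder balls are nested up to constants. When $d\ge2$, we may use fields that involve only the first two coordinates. It is thus enough to treat $d\in\{1,2\}$ with $\alpha=d/2$.

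The supremum in (14) is translation invariant, so we add one independent uniform shift to all the paths. Each $X_t^i$ is then uniform and independent of all the Brownian increments.

**Step 2: dyadic coefficients.** Fix a smooth vector field $\zeta\ne0$ with compact support in $(0,1)^d$ and $|\zeta|\le1$. When $d=2$, choose it divergence free. Let $D_Q=D(\zeta_Q)$, and let $D_Q(t)$ be the same integral up to time $t$. Its quadratic variation is at most $\nu(Q):=\sum_i\int_0^T1_Q(X_t^i)dt$.

For $Q\in\mathcal Q_j$ with $j\ge1$, the transition density bound gives

$$
\sup_x\mathbb E_x\int_0^T1_Q(X^1_t)dt\le\int_0^T\min\{1,C2^{-jd}t^{-d/2}\}dt\le Ca_j, \tag{15}
$$

where $a_j=2^{-j}$ for $d=1$ and $a_j=j4^{-j}$ for $d=2$. By (9) and BDG,

$$
\sum_{Q\in\mathcal Q_j}\mathbb E\sup_tD_Q(t)^4\le Ca_j. \tag{16}
$$

Itô's formula writes $\sum_{Q\in\mathcal Q_j}D_Q^2$ as $\sum_i\int_0^T|\zeta|^2(2^jX_t^i\bmod1)\,dt$ plus a martingale term. The $\zeta_Q$ have disjoint supports, so this term has variance at most $C\,\mathbb E\max_Q\sup_tD_Q(t)^2\le C\sqrt{a_j}$. Brownian scaling and the ergodic theorem on the torus now give

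$$
\sum_{Q\in\mathcal Q_j}D_Q^2\longrightarrow v:=NT\|\zeta\|_2^2>0\quad\text{in probability}. \tag{17}
$$

**Step 3: $d=1$.** Let $A_j=2^{-j/2}\sum_{Q\in\mathcal Q_j}|D_Q|$. Hölder's inequality gives

$$
A_j\ge\Big(\sum_QD_Q^2\Big)^{3/2}\Big(2^j\sum_QD_Q^4\Big)^{-1/2}.
$$

By (16) and (17), $\limsup_j\mathbb P(A_j<\delta)\le C\delta^2$ for every $\delta>0$. So $\mathbb P(A_j\to0)=0$, and $\sum_jA_j=\infty$ almost surely.

The functions $\sum_{j\le n}2^{-j/2}\sum_{Q\in\mathcal Q_j}\operatorname{sgn}(D_Q)\zeta_Q$ are bounded in $C^{1/2}$, because $\sum_j2^{-j/2}\min\{1,2^jh\}\le C\sqrt h$. On them $D$ takes the values $\sum_{j\le n}A_j$. This proves (14).

**Step 4: $d=2$, a gradient bound along the paths.** For $j\ge2$ let $\omega_j=1/(j\log j)$. Then $\sum\omega_j=\infty$ and $\sum j\omega_j^2<\infty$. Let $Q_j(x)$ be the square in $\mathcal Q_j$ that contains $x$, and set

$$
f_n=\sum_{j=2}^n\omega_j\sum_{Q\in\mathcal Q_j}D_Q\zeta_Q,\qquad \Gamma(x)=\sup_{n\ge2}\ \sup_{y\in Q_n(x)}|\nabla f_n(y)| .
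$$

We claim that, uniformly in $i$ and $t$,

$$
\mathbb P(\Gamma(X_t^i)>K)\le CK^{-4}. \tag{18}
$$

Condition on $x=X_t^i$, and write $Q_j=Q_j(x)$. Given $x$, each of the following is a Brownian motion: every other particle, the future of particle $i$, and the past of particle $i$ run backwards. The last statement uses the uniform shift.

For divergence-free fields the Itô and Stratonovich integrals agree, and time reversal changes the sign of a Stratonovich integral. On such fields, $D$ is therefore a signed sum of $N+1$ Itô integrals along these Brownian motions.

Let $\xi_j$ be uniformly bounded numbers depending only on $x$, and put $\psi=\sum_{n'<j\le n}\xi_j\omega_j2^j\zeta_{Q_j}$. The squares are nested and $\sum_{j\le l}\omega_j2^j\le C\omega_l2^l$. Hence

$$
|\psi|^2\le C\sum_{n'<j\le n}\omega_j^24^j1_{Q_j}.
$$

By (9) and (15), the occupation time of $Q_j$ by each of the Brownian motions has $L^2$ norm at most $Cj4^{-j}$. BDG and Minkowski's inequality give

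$$
\mathbb E\Big|\sum_{n'<j\le n}\xi_j\omega_j2^jD_{Q_j}\Big|^4\le C\Big(\sum_{n'<j\le n}j\omega_j^2\Big)^2. \tag{19}
$$

We use the following maximal inequality (Billingsley, 1999, Theorem 10.2). If partial sums satisfy $\mathbb E|U_n-U_{n'}|^4\le(\sum_{n'<j\le n}u_j)^2$ for all $n'<n$, with $u_j\ge0$, then $\mathbb P(\sup_n|U_n|>K)\le CK^{-4}(\sum_ju_j)^2$. Taking $\xi_j$ to be the entries of $2^{-j}\nabla\zeta_{Q_j}(x)$, we get

$$
\mathbb P\big(\sup_n|\nabla f_n(x)|>K\big)\le CK^{-4}.
$$

Moreover, for $y\in Q_n$,

$$
|\nabla f_n(y)-\nabla f_n(x)|\le C\sum_{j\le n}\omega_j|D_{Q_j}|4^j2^{-n}\le C\sup_j\omega_j2^j|D_{Q_j}| .
$$

By (19), the last supremum has fourth moment at most $C\sum_j(j\omega_j^2)^2<\infty$. This proves (18).

**Step 5: $d=2$, stopping.** We use a stopping construction in the manner of Ajtai, Komlós and Tusnády (1984). Fix $K\ge1$. Call $Q\in\mathcal Q_j$ *good* if, for every $2\le n\le j$, we have $|\nabla f_n|\le K$ on the square of $\mathcal Q_n$ that contains $Q$. Call it *bad* otherwise.

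Let $g_n$ be the sum defining $f_n$, restricted to good squares. The good squares containing a given point form an initial segment of the levels. So at each point, $\nabla g_n$ is either zero or equal to some $\nabla f_{n'}$ of size at most $K$. Also $g_n(0)=0$. Hence $\|g_n\|_{C^1}\le CK$, and

$$
D(g_n)=\sum_{j=2}^n\omega_j\sum_{Q\in\mathcal Q_j\text{ good}}D_Q^2 .
$$

It remains to bound the contribution of the bad squares. For a continuous martingale $H$ starting at zero, put $H^*=\sup_{t\le T}|H_t|$. The good-$\lambda$ inequality (Revuz and Yor, 1999, Section IV.4) states that

$$
\mathbb P(H^*>2\lambda,\ \langle H\rangle_T<\delta\lambda^2)\le\delta\,\mathbb P(H^*\ge\lambda).
$$

Take $\delta=16/K$ and sum over the events $\{2\lambda<|H_T|\le4\lambda\}$, with $\lambda$ ranging over the powers of two. With Doob's inequality, this gives

$$
\mathbb E\big[H_T^2;\ H_T^2>K\langle H\rangle_T\big]\le CK^{-1}\mathbb E\langle H\rangle_T .
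$$

Apply this to each $D_Q$. If $X_t^i$ lies in a bad square, then $\Gamma(X_t^i)>K$. By (18), for every $j$,

$$
\mathbb E\sum_{Q\in\mathcal Q_j\text{ bad}}D_Q^2\le\frac CK+K\,\mathbb E\sum_{Q\in\mathcal Q_j\text{ bad}}\nu(Q)\le\frac CK+K\sum_i\int_0^T\mathbb P(\Gamma(X_t^i)>K)\,dt\le\frac CK .
$$

Put $s_n=\sum_{j=2}^n\omega_j$, which tends to infinity. The last bound and (17) give $\limsup_n\mathbb E(v-D(g_n)/s_n)_+\le C/K$. Thus, with probability at least $1-C/K$, we have $D(g_n)\ge vs_n/2$ for infinitely many $n$. On this event the supremum in (14) is infinite. Letting $K\to\infty$ completes the proof. ∎
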